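\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}

\title{On short proofs for cycles of\\ pairing-friendly elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliptic curves over prime fields form a cycle when the order of each curve is the characteristic of its successor. Chiesa, Chua, and Weidner classified the cycles of MNT curves, and showed with the help of Sage and Magma that no 2-cycle has embedding degrees $(5,10)$, $(8,8)$, or $(12,12)$.

We give short proofs of both theorems. The first is read off from a graph with three vertices. The second follows from quadratic reciprocity, the Hasse bound, and a difference of two squares, with no computer calculation and no exceptional small cases. We also obtain their result on cycles with cofactors in a few lines, with a better constant.
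\end{abstract}

\section{Introduction}

An elliptic curve of prime order over a prime field leads from one prime, the size of the field, to another, the number of points. A cycle is a sequence of such steps that returns to its starting point.

\begin{definition}
\label{def:cycle}
Let $q_1,\ldots,q_m$ be primes, with indices read modulo $m$. Distinct elliptic curves $E_1/\F_{q_1},\ldots,E_m/\F_{q_m}$ form an \emph{$m$-cycle} if $\#E_i(\F_{q_i})=q_{i+1}$ for all $i$. They form a \emph{$(k_1,\ldots,k_m)$-cycle} if, in addition, each $E_i$ is ordinary of embedding degree $k_i$.
\end{definition}

Silverman and Stange \cite{ss} proved that there are cycles of every length. Cycles with small embedding degrees, called \emph{pairing-friendly}, allow succinct proofs to be composed recursively \cite{bctv}, and are much harder to find. The known construction for ordinary curves \cite{kt,bctv} uses the families of Miyaji, Nakabayashi, and Takano (MNT) \cite{mnt}.

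Chiesa, Chua, and Weidner \cite{ccw} determined all cycles of MNT curves, and excluded three pairs of embedding degrees for \emph{arbitrary} 2-cycles. Later work has restricted the 2-cycles that contain a curve from a known family \cite{bjs,novotny}, searched for primes of small order modulo each other \cite{ck-primes}, and constructed supersingular cycles over extension fields \cite{ck-super}. We know of no later proof of either theorem of \cite{ccw}. In particular, the exclusion of $(12,12)$-cycles has depended on a machine computation of the integral points on a curve of genus~1.

This raises the question: \emph{is there an elementary reason why these cycles do not exist?}

\subsection{Overview of results}

We give such a reason, and we reprove the following results of \cite{ccw} in full.

\begin{enumerate}
\item \emph{Every MNT cycle is a $(6,4)$-cycle or a $(6,4,6,4)$-cycle.} The proof in \cite[Section 4]{ccw} examines pairs of consecutive curves in five lemmas, and then follows the parameters around the cycle. We observe instead that the relevant primes fall into disjoint triples, which a cycle cannot leave. See Section~\ref{sec:mnt}.

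\item \emph{No 2-cycle has embedding degrees $(5,10)$, $(8,8)$, or $(12,12)$.} This is the hardest result of \cite{ccw}, and its proof is our main contribution. We keep the opening idea of \cite[Section 5]{ccw}: for a cycle over $\F_p$ and $\F_q$, the quotient $d=\Phi_k(p-q)/pq$ is an integer, which the Hasse bound forces to be small. From there, \cite{ccw} searches the range $|p-q|\le 82$ in Sage, excludes $d=11$ by a Sage computation modulo 16, and excludes $d=13$ with Magma's routine for integral points on quartics.

We replace all three computations by a congruence that forces $d=1$, and we exclude $d=1$ by one identity.\footnote{The value $d=1$ is not listed in the table of remaining cases in the arXiv version of \cite{ccw}, although it satisfies the conditions that define the table. Our last step supplies this case.} See Section~\ref{sec:two}.

\item \emph{Cycles over large fields have no nontrivial cofactors.} Adding up the Hasse inequalities, where \cite[Section 7]{ccw} nests them, shortens the proof and lowers the threshold on the field sizes from $12m^2$ to $6m^2$. See Section~\ref{sec:cofactor}.
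\end{enumerate}

We do not revisit the other results of \cite{ccw}. Those on a fixed discriminant are adapted there from earlier work, and those on Freeman and Barreto--Naehrig curves already have proofs of a few lines.

\subsection{Open problems}

\begin{enumerate}
\item Are there $(16,16)$-cycles, as asked in \cite{ccw}? Our argument gives $d\equiv 1\pmod{32}$, but the Hasse bound no longer keeps $d$ bounded.
\item Can pairs such as $(5,5)$ or $(8,12)$ be treated by elementary means? Here the two primes divide the values at $p-q$ of different cyclotomic polynomials.
\end{enumerate}

\section{Preliminaries}

\subsection{Elliptic curves and embedding degrees}

Let $q$ be prime, and let $E/\F_q$ have $n$ points and trace $t=q+1-n$. The \emph{Hasse bound} states that $t^2\le 4q$ \cite[Theorem V.1.1]{silverman}. Conversely, each integer $t$ with $t^2\le 4q$ is the trace of some curve over $\F_q$ \cite{deuring}. The curve is ordinary when $q\nmid t$.

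If $n$ is a prime different from $q$, the \emph{embedding degree} of $E$ is the multiplicative order of $q$ modulo $n$. We write $\Phi_k$ for the $k$-th cyclotomic polynomial, and recall a standard fact.

\begin{lemma}
\label{lem:order}
If an integer $a$ has order $k$ modulo a prime $n$, then $k\mid n-1$ and $n\mid\Phi_k(a)$.
\end{lemma}

\begin{proof}
The first claim is Lagrange's theorem. For the second, $n$ divides $a^k-1=\prod_{j\mid k}\Phi_j(a)$. It divides no factor with $j<k$, because $\Phi_j(a)$ divides $a^j-1$.
\end{proof}

We also use two facts about the Legendre symbol of distinct odd primes $p,q$ \cite[Chapter 5]{ir}. \emph{Euler's criterion} says that $\bigl(\frac pq\bigr)\equiv p^{(q-1)/2}\pmod q$. \emph{Quadratic reciprocity} gives $\bigl(\frac pq\bigr)=\bigl(\frac qp\bigr)$ when $p\equiv q\equiv 1\pmod 4$.

\subsection{MNT curves}

An \emph{MNT curve of degree $k$} is an ordinary curve whose field size $q$ and order $n$ are primes given by row $k$ of Table~\ref{tab:mnt}, for some $x\in\mathbb{Z}$ \cite{mnt}.\footnote{The embedding degree is then $k$, unless $n\mid k$. The only exception that occurs in a cycle is $(q,n)=(5,3)$ in the last row. As in \cite[Example 1]{ccw}, we count it as having degree 6.}

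\begin{table}[h]
\caption{The MNT families.}
\label{tab:mnt}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$k$ & $q$ & $n$ \\ \hline
$3$ & $12x^2-1$ & $12x^2-6x+1$ \\ \hline
$4$ & $x^2+x+1$ & $x^2+1$ or $(x+1)^2+1$ \\ \hline
$6$ & $4x^2+1$ & $4x^2+2x+1$ \\ \hline
\end{tabular}
\end{center}
\end{table}

We draw a curve as an arrow $q\to n$. As in the proof of \cite[Proposition 2]{ccw}, curves count as \emph{distinct} when their arrows differ, so isogenous curves are identified. A cycle is then a closed walk that repeats no arrow. This convention matters only for the bound on the length in Proposition~\ref{prop:mnt}.

\section{MNT cycles}
\label{sec:mnt}

In this section we classify the \emph{MNT cycles}, that is, the cycles made of MNT curves.

\begin{proposition}[{\cite[Proposition 2]{ccw}}]
\label{prop:mnt}
Up to rotation, every MNT cycle is a $(6,4)$-cycle or a $(6,4,6,4)$-cycle. More precisely, for some even $y>0$ it consists of one or both of the two loops in the graph
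\begin{equation}
\label{eq:graph}
y^2-y+1
\quad\overset{4}{\underset{6}{\rightleftarrows}}\quad
y^2+1
\quad\overset{6}{\underset{4}{\rightleftarrows}}\quad
y^2+y+1\,,
\end{equation}
where each arrow is labelled by its degree.
\end{proposition}

We first discard degree 3 by a congruence, as \cite{ccw} does. We then write the curves of degrees 4 and 6 as opposite arrows, a symmetry due to Karabina and Teske \cite{kt}.

\begin{proof}
A curve of degree 3 has $q\equiv -1\pmod{12}$. No order in Table~\ref{tab:mnt} lies in this class, since $n\not\equiv-1\pmod 3$ for $k=3,6$, and $n\not\equiv-1\pmod 4$ for $k=4$. Such a curve has no predecessor, so it lies in no MNT cycle.

Put $u=2x$ in degree 6. In degree 4, put $u=x$ or $u=-x-1$, according to the choice of $n$. The arrows become
\[
u^2+1\xrightarrow{\ 6\ }u^2+u+1\,,\qquad u^2+u+1\xrightarrow{\ 4\ }u^2+1\,.
\]
In a cycle, $u^2+1$ is a field size from Table~\ref{tab:mnt}, hence an odd prime. So $u$ is even and nonzero, and the arrow belongs to \eqref{eq:graph} with $y=|u|$.

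The graphs for $y=2,4,6,\ldots$ share no vertex, because $y^2+y+1<(y+2)^2-(y+2)+1$. The whole cycle therefore lies in one of them. A closed walk in \eqref{eq:graph} that repeats no arrow goes around one loop or both.
\end{proof}

Conversely, each loop in \eqref{eq:graph} whose vertices are prime is realized by MNT curves. Indeed, its arrows have traces $t=1\mp u$, which satisfy $4q-t^2=3u^2+2u+3>0$ and $0<|t|<q$. This recovers the parametrized 2-cycles and 4-cycles of \cite{ccw}.

\begin{example}
For $y=6$ we obtain the 4-cycle $37\to43\to37\to31\to37$ found in \cite{ccw}.
\end{example}

\section{Two-cycles with quartic cyclotomic polynomials}
\label{sec:two}

We now turn to 2-cycles that need not come from any family.

\begin{proposition}[{\cite[Proposition 3]{ccw}}]
\label{prop:two}
If $(k,\ell)$ is one of $(5,10)$, $(8,8)$, $(12,12)$, then no $(k,\ell)$-cycle exists.
\end{proposition}

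We make no assumption on which field is larger, so the pair $(10,5)$ is covered by exchanging the curves. In all three cases $k\mid\ell$ and $\Phi_\ell(x)=\Phi_k(-x)$, where
\[
\Phi_5(x)=x^4+x^3+x^2+x+1\,,\qquad \Phi_8(x)=x^4+1\,,\qquad \Phi_{12}(x)=x^4-x^2+1\,.
\]
These polynomials are positive on $\mathbb{R}$. Their classical factorizations over $\mathbb{Q}(\sqrt k)$ take a common form, which can be checked by expanding:
\begin{equation}
\label{eq:gauss}
4\Phi_k(x)=A_k(x)^2-kx^2\,,\qquad
A_k(x)=\begin{cases}2x^2+x+2 & \text{if } k=5\,,\\ 2x^2+2 & \text{if } k=8,12\,.\end{cases}
\end{equation}

The following lemma takes the place of the computation of integral points.

\begin{lemma}
\label{lem:reciprocity}
Let $4\mid k$, and let $p,q$ be primes, each of order $k$ modulo the other. Then $p\equiv q\pmod{2k}$.
\end{lemma}

\begin{proof}
We have $k\mid q-1$ and $p^{k/2}\equiv-1\pmod q$, and likewise with $p$ and $q$ exchanged. Euler's criterion gives
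\[
\Bigl(\frac pq\Bigr)=(-1)^{(q-1)/k}\,,\qquad \Bigl(\frac qp\Bigr)=(-1)^{(p-1)/k}\,.
\]
The two symbols are equal by quadratic reciprocity, so $(p-q)/k$ is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Suppose that $E_1/\F_p$, $E_2/\F_q$ is a $(k,\ell)$-cycle. Then $p$ has order $k$ modulo $q$, and $q$ has order $\ell$ modulo $p$. Put $c=p-q\ne0$. By Lemma~\ref{lem:order},
\[
p\equiv q\equiv1\pmod k\,,\qquad q\mid\Phi_k(p)\,,\qquad p\mid\Phi_\ell(q)=\Phi_k(-q)\,.
\]
In particular, $p$ and $q$ are odd. As $c\equiv p\pmod q$ and $c\equiv-q\pmod p$, both primes divide $\Phi_k(c)$. Hence
\[
\Phi_k(c)=d\,pq
\]
for a positive integer $d$.

\medskip\noindent\emph{Step 1: a congruence for $d$.}
If $k=8$ or $12$, then $2k\mid c$ by Lemma~\ref{lem:reciprocity}. Modulo $2k$ we get $\Phi_k(c)\equiv1$ and $pq\equiv p^2=1+(p-1)(p+1)\equiv1$. Thus $d\equiv1\pmod{2k}$.

If $k=5$, then 10 divides $q-1$ and $c$. Modulo 20 we get $\Phi_5(c)\equiv1+c$ and $pq=1+c+(p+1)(q-1)\equiv1+c$. Since $1+c$ is prime to 20, it follows that $d\equiv1\pmod{20}$.

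In both cases we have also shown that $|c|\ge10$.

\medskip\noindent\emph{Step 2: $d=1$.}
The two curves have traces $1+c$ and $1-c$. Multiplying their Hasse bounds, and using $|c|\ge10$, gives
\[
16pq\ge(c^2-1)^2>0.98\,c^4\,.
\]
For $k=8,12$ we have $\Phi_k(c)<1.01\,c^4$, so $d<16\cdot1.01/0.98<17$. For $k=5$ we have $\Phi_5(c)<1.12\,c^4$, so $d<16\cdot1.12/0.98<19$. By Step 1, $d=1$.

\medskip\noindent\emph{Step 3: a difference of squares.}
Put $a=A_k(c)$ and $s=p+q$. Since $d=1$, equation \eqref{eq:gauss} gives $a^2-kc^2=4pq=s^2-c^2$, that is,
\[
(a-s)(a+s)=(k-1)\,c^2\,.
\]
As $a+s>a>c^2$, this forces $0<a-s<k$. But $a\equiv2\equiv s\pmod k$, a contradiction.
\end{proof}

The curves enter the proof only through the Hasse bound in Step 2, and this input cannot be dropped.

\begin{example}
Costello and Korpal \cite{ck-primes} found that the primes $620461$ and $15493$ each have order $12$ modulo the other. Their difference is $24\cdot25207$, in agreement with Lemma~\ref{lem:reciprocity}, but it is far too large for the Hasse bound.
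\end{example}

\section{Cycles with cofactors}
\label{sec:cofactor}

An \emph{$m$-cycle with cofactors} is defined as in Definition~\ref{def:cycle}, except that $\#E_i(\F_{q_i})=h_iq_{i+1}$ for positive integers $h_i$. It is shown in \cite[Section 7]{ccw} that every $h_i$ equals 1 once all field sizes exceed $12m^2$. The following statement implies this.

\begin{proposition}
If an $m$-cycle with cofactors has $h_j>1$, then $q_{j+1}<6m^2$.
\end{proposition}

\begin{proof}
The Hasse bound gives $\sqrt{h_iq_{i+1}}\le\sqrt{q_i}+1$. Summing around the cycle, we obtain
\[
\sum_{i=1}^m\bigl(\sqrt{h_i}-1\bigr)\sqrt{q_{i+1}}\le m\,.
\]
No term is negative, so $(\sqrt2-1)\sqrt{q_{j+1}}\le m$. Hence $q_{j+1}\le(3+2\sqrt2)m^2<6m^2$.
\end{proof}

\begin{thebibliography}{BCTV14}

\bibitem[BCTV14]{bctv}
Eli Ben-Sasson, Alessandro Chiesa, Eran Tromer, and Madars Virza.
Scalable zero knowledge via cycles of elliptic curves.
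In \emph{CRYPTO 2014}, pages 276--294, 2014.

\bibitem[BJS23]{bjs}
Marta Bell\'es-Mu\~noz, Jorge Jim\'enez Urroz, and Javier Silva.
Revisiting cycles of pairing-friendly elliptic curves.
In \emph{CRYPTO 2023}, 2023.

\bibitem[CCW19]{ccw}
Alessandro Chiesa, Lynn Chua, and Matthew Weidner.
On cycles of pairing-friendly elliptic curves.
\emph{SIAM Journal on Applied Algebra and Geometry}, 3(2):175--192, 2019.
Numbering refers to arXiv:1803.02067.

\bibitem[CK25]{ck-primes}
Craig Costello and Gaurish Korpal.
On pairs of primes with small order reciprocity.
Cryptology ePrint Archive, Paper 2025/150, 2025. Also arXiv:2608.03268.

\bibitem[CK26]{ck-super}
Craig Costello and Gaurish Korpal.
Cycles of supersingular elliptic curves for pairing-based proof systems.
arXiv:2608.15523, 2026.

\bibitem[Deu41]{deuring}
Max Deuring.
Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper.
\emph{Abh. Math. Sem. Hansischen Univ.}, 14:197--272, 1941.

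\bibitem[IR90]{ir}
Kenneth Ireland and Michael Rosen.
\emph{A Classical Introduction to Modern Number Theory}.
Springer, second edition, 1990.

\bibitem[KT08]{kt}
Koray Karabina and Edlyn Teske.
On prime-order elliptic curves with embedding degrees $k=3$, $4$, and $6$.
In \emph{Algorithmic Number Theory}, pages 102--117. Springer, 2008.

\bibitem[MNT01]{mnt}
Atsuko Miyaji, Masaki Nakabayashi, and Shunzou Takano.
New explicit conditions of elliptic curve traces for FR-reduction.
\emph{IEICE Transactions on Fundamentals}, 84(5):1234--1243, 2001.

\bibitem[Nov24]{novotny}
Tom\'a\v{s} Novotn\'y.
On pairing-friendly 2-cycles and SNARK-friendly 2-chains of elliptic curves containing a curve from a prime-order family.
Cryptology ePrint Archive, Paper 2024/1697, 2024.

\bibitem[Sil09]{silverman}
Joseph H. Silverman.
\emph{The Arithmetic of Elliptic Curves}.
Springer, second edition, 2009.

\bibitem[SS11]{ss}
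Joseph H. Silverman and Katherine E. Stange.
Amicable pairs and aliquot cycles for elliptic curves.
\emph{Experimental Mathematics}, 20(3):329--357, 2011.

\end{thebibliography}
\end{document}
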